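\documentclass{article}
\title{K\"ahler geometry and twistor fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}{Remark}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pf}{\noindent{\bf Proof}: }
\begin{document}
\maketitle

\begin{abstract}
We consider compact K\"ahler manifolds which are smoothly fibred by complex submanifolds, with no condition on the metric or on the normal bundles. Over a four-dimensional base, we show that such a fibration is holomorphic or else factors through a fibration of $\CP^3$ by lines or of the flag threefold by conics. In the latter cases the base is diffeomorphic to $S^4$ or $\overline{\CP}{}^2$. This extends Hitchin's theorem on K\"ahlerian twistor spaces to arbitrary fibres, and removes from it the conformal structure and the real structure. In all dimensions, we prove that the fibration is holomorphic if the base is aspherical, or if the fibres are curves of positive genus or complex tori.
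\end{abstract}

\section{Introduction}
Twistor theory studies a real manifold through a complex manifold which fibres over it. The fibres are complex submanifolds, but the projection is not holomorphic. The basic examples are the twistor spaces of anti-self-dual four-manifolds \cite{AHS} and the fibrations of flag manifolds over symmetric spaces \cite{BR}. The total space is seldom K\"ahler. Hitchin \cite{Hit} proved that the only compact K\"ahler twistor spaces of anti-self-dual four-manifolds are $\CP^3$ and the flag manifold $\FF=SU(3)/T^2$ (see \cite{FK} for the Einstein case and \cite{Cam91} for the class $\mathcal C$).

The same question arises in nearly K\"ahler geometry. Nagy \cite{Nagy1} deduced from his structure theorem for nearly K\"ahler manifolds a classification of the totally geodesic Riemannian foliations with complex leaves on K\"ahler manifolds, and went on to study Riemannian foliations which are not totally geodesic \cite{Nagy2}. The irreducible pieces in his classification are homogeneous spaces and twistor spaces of positive quaternionic K\"ahler manifolds. The latter are now known to be homogeneous as well, by the recent proof of the LeBrun--Salamon conjecture \cite{OAI,HLW}.

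Each of these results starts from a differential geometric structure, either a conformal structure on the base or a bundle-like metric on the total space. In this paper we assume only that the fibration exists.

\begin{defi}
A complex fibration of a compact connected complex manifold $Z$ is a smooth surjective submersion $\pi:Z\to M$ whose fibres are connected complex submanifolds of positive dimension. It is called holomorphic if $M$ has a complex structure for which $\pi$ is holomorphic.
\end{defi}

Our main result treats four-dimensional bases, with fibres of any dimension.

\begin{teo}\label{main}
Let $\pi:Z\to M^4$ be a complex fibration of a compact K\"ahler manifold. If $\pi$ is not holomorphic, then $\pi=\pi_T\circ\rho$, where $\rho:Z\to T$ is holomorphic and $\pi_T:T\to M$ belongs to one of the following two classes:\\
-- smooth fibrations of $T=\CP^3$ by lines, with $M$ diffeomorphic to $S^4$;\\
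-- smooth fibrations of $T=\FF\subset\CP^2\times\CP^2$ by curves of bidegree $(1,1)$, with $M$ diffeomorphic to $\overline{\CP}{}^2$.\\
The map $\rho$ is surjective, has connected equidimensional fibres, and is a submersion over the complement of an analytic subset of codimension at least two in $T$.
\end{teo}

Conversely, $\pi_T\circ\rho$ is a complex fibration for every holomorphic submersion $\rho$ onto $T$ with connected fibres. The fibration $\pi_T$ need not be the standard one, since any small deformation of the standard family of curves still fibres $T$. For threefolds we obtain the following statement, which contains Hitchin's.

\begin{coro}\label{three}
The only compact K\"ahler threefolds which carry a non-holomorphic complex fibration are $\CP^3$ and $\FF$.
\end{coro}

Thus the two six-dimensional nearly K\"ahler twistor spaces are singled out by complex geometry alone.

The proof of theorem \ref{main} is organised as follows. In section 2 we measure the failure of $\pi$ to be holomorphic by the first Chern class of the normal bundle of a fibre. In section 3 we reduce to simply connected bases. In section 4 we show that curves of positive genus cannot occur as fibres, by comparing two estimates for the degree of a direct image. Threefolds are classified in section 5, where the Todd genus determines the normal bundle and Mori theory determines the manifold. In section 6 we construct $T$ for fibres of any dimension, and in section 7 we bound the critical values of $\rho$.

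The first steps do not depend on the dimension of the base. They give our second result.

\begin{teo}\label{second}
A complex fibration of a compact K\"ahler manifold is holomorphic in each of the following cases:\\
-- the base is aspherical;\\
-- the fibres are curves of positive genus;\\
-- the fibres are complex tori.
\end{teo}

The K\"ahler hypothesis is needed in all three cases. Indeed, the twistor family of a flat four-torus can be pulled back along any branched covering $\Gamma\to\CP^1$. This gives a non-holomorphic complex fibration $T^4\times\Gamma\to T^4$, of the kind found by Blanchard \cite{Bla}.

Two questions are not settled here. We do not know whether $\rho$ is always a submersion. Nor do we classify complex fibrations over bases of dimension at least six. There the list must be much longer: by the Atiyah--Ward correspondence \cite{AW}, the projectivisation of an instanton bundle on $\CP^3$ is fibred by rational curves.

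\section{Preliminaries}
Throughout, $(Z,\omega)$ is a compact K\"ahler manifold and $\pi:Z\to M^{2m}$ is a complex fibration, with fibres $F_p$ of complex dimension $k$. We set
$$V=\ker d\pi,\qquad H=TZ/V,\qquad \lambda=c_1(H).$$
The complex vector bundle $H$ is isomorphic to $\pi^*TM$ as a real bundle. Hence every $x\in F_p$ defines a complex structure $J_x$ on $T_pM$. These structures orient $M$. The restriction of $H$ to $F_p$ is the holomorphic normal bundle $N_p$. For $v\in T_pM$, let $s_v$ be the section of $N_p$ which projects to $v$ at every point. It has no zero if $v\neq0$.

\begin{lema}\label{tau}
The sections $s_v$ are holomorphic. The map
$$\tau_p:F_p\to Gr_m(T_pM\otimes\mathbb C),\qquad x\mapsto T^{0,1}_{J_x},$$
is holomorphic, and $N_p$ is the pull-back by $\tau_p$ of the universal quotient bundle.
\end{lema}
\pf Take holomorphic coordinates $(z,w)$ in which $F_p=\{w=0\}$. The nearby fibres are graphs $w=f(z,q)$, with $f$ smooth and holomorphic in $z$. The section $s_v$ is the derivative of $f$ in the direction $v$, so it is holomorphic. We therefore have a holomorphic surjection $F_p\times(T_pM\otimes\mathbb C)\to N_p$, and its kernel at $x$ is $T^{0,1}_{J_x}$. q.e.d.

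\begin{pro}\label{crit}
The following are equivalent:\\
(i) $\pi$ is holomorphic;\\
(ii) all the maps $\tau_p$ are constant;\\
(iii) $\lambda$ restricts to zero in $H^2(F_p,\mathbb R)$ for some $p$.
\end{pro}
\pf The class $\lambda|_{F_p}$ is represented by the pull-back under $\tau_p$ of a K\"ahler form. Integrating against $\omega^{k-1}$, we see that it vanishes exactly when $\tau_p$ is constant. Its vanishing does not depend on $p$, so (ii) and (iii) are equivalent. Clearly (i) implies (ii). Under (ii), the $J_x$ define an almost complex structure on $M$ for which $\pi$ is pseudo-holomorphic. Its Nijenhuis tensor vanishes because $\pi$ is a submersion. q.e.d.

\begin{rema}\label{mone}
If $m=1$, then $\lambda$ is the pull-back of the Euler class of $M$. Hence $\pi$ is holomorphic.
\end{rema}

Recall that a meromorphic map $Z\dashrightarrow Y$ is almost holomorphic if it restricts to a proper holomorphic map between dense Zariski open subsets. A property holds at a very general point if it holds outside a countable union of proper analytic subsets. We need two known constructions.

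\begin{teo}\label{camp}
Let $Z$ be a compact K\"ahler manifold.\\
(i) \cite{Cam81} There is an almost holomorphic map on $Z$, with connected fibres, which contracts every irreducible curve through a very general point and whose very general fibre is projective.\\
(ii) \cite{Cam94,Kol}, \cite[Cor.~2.2]{CCE} Let $\pi_1(Z)\to G$ be a homomorphism. There is an almost holomorphic map on $Z$, with connected fibres, which contracts a compact connected complex submanifold through a very general point if and only if the fundamental group of that submanifold has finite image in $G$.
\end{teo}

\section{Reduction of the base}
In this section we show that a non-holomorphic complex fibration contains another one whose base has finite fundamental group.

\begin{lema}\label{sat}
Suppose that $\pi$ is not holomorphic. Let $\gamma$ be an almost holomorphic map on $Z$, with connected fibres, which contracts the fibre of $\pi$ through a very general point. Then a very general fibre $W$ of $\gamma$ is of the form $\pi^{-1}(B)$ for a closed submanifold $B\subseteq M$, and the complex fibration $W\to B$ is not holomorphic.
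\end{lema}
\pf The fibre $W$ is a compact connected complex submanifold with trivial normal bundle. By Baire's theorem, the points of $W$ whose $\pi$-fibre lies in $W$ are dense in $W$. They also form a closed set. So $W=\pi^{-1}(B)$, and $B$ is a submanifold because $\pi$ is a submersion. The normal bundles of $F_p$ in $W$ and in $Z$ have the same first Chern class, and we apply proposition \ref{crit}. q.e.d.

\begin{pro}\label{red}
Suppose that $\pi$ is not holomorphic. Then there is a closed connected submanifold $B\subseteq M$, with $\pi_1(B)$ finite, such that $W=\pi^{-1}(B)$ is a complex submanifold and $W\to B$ is not holomorphic. If the fibres are curves, $W$ can be chosen projective.
\end{pro}
\pf If the fibres are curves, we first apply lemma \ref{sat} to the map of theorem \ref{camp}(i). This allows us to assume that $Z$ is projective.

Suppose now that $\pi_1(M)$ is infinite, and apply theorem \ref{camp}(ii) to the surjection $\pi_1(Z)\to\pi_1(M)$. The resulting map is not constant, and it contracts the fibre of $\pi$ through a very general point. Lemma \ref{sat} gives a non-holomorphic complex fibration of a submanifold of smaller dimension. We conclude by induction. q.e.d.

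\begin{coro}\label{asph}
If $\pi$ is not holomorphic, then $M$ is not aspherical.
\end{coro}
\pf Take $B$ as above. It is oriented and has positive dimension. The Poincar\'e dual of $W$ is the pull-back of that of $B$, and it is non-zero since $Z$ is K\"ahler. Hence $[B]\neq0$ in $H_*(M,\mathbb R)$. If $M$ were aspherical, the map from the compact universal cover of $B$ to $M$ would be null-homotopic, and $[B]$ would vanish. q.e.d.

\medskip
Pulling $W$ back to the universal cover of $B$ does not change the fibres. So to exclude a given type of fibre it is enough to treat simply connected bases.

\section{Curves and tori}
Here we complete the proof of theorem \ref{second}. The first lemma is Blanchard's argument \cite{Bla}.

\begin{lema}\label{alb}
If $M$ is simply connected, then $Alb(F_p)\to Alb(Z)$ is an isomorphism for every $p$.
\end{lema}
\pf The map $H_1(F_p,\mathbb Z)\to H_1(Z,\mathbb Z)$ is onto, so it suffices to show that every $u\in H^1(F_p,\mathbb R)$ extends to $Z$. In the Leray spectral sequence we have $u\,[\omega]^k=0$, and $[\omega]$ is a permanent cycle. Hence $d_2(u)\,[\omega]^k=0$ in $H^2(M)\otimes H^{2k}(F_p)$. This gives $d_2(u)=0$. q.e.d.

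\begin{pro}\label{genus}
If the fibres are curves of genus $g\geq1$, then $\pi$ is holomorphic.
\end{pro}
\pf Suppose not. By section 3 we may assume that $Z$ is projective and that $M$ is simply connected. Let $a$ be the Albanese map of $Z$. By lemma \ref{alb} it embeds every fibre.

We claim that $a(Z)$ is a curve. This is clear if $g=1$. If $g\geq2$, the image of $\pi_2(M)$ in $\pi_1(F_p)$ is central, hence trivial. So $\pi_1(Z)=\pi_1(F_p)$, and there is a continuous map $Z\to F_p$ which is homotopic to the identity on $F_p$ and induces an isomorphism on $H^1$. A product of two classes in $H^1(Z,\mathbb C)$ therefore vanishes as soon as it vanishes on $F_p$. It follows that the wedge product of any two holomorphic $1$-forms on $Z$ is zero, which proves the claim.

Thus $\Gamma=a(Z)$ is a smooth curve, and $a$ maps each $F_p$ isomorphically onto it. Consequently $a:Z\to\Gamma$ is a holomorphic submersion, $(\pi,a):Z\to M\times\Gamma$ is a diffeomorphism, and $T_{Z/\Gamma}\cong H$.

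Twist an ample line bundle on $Z$ by a line bundle from $\Gamma$, so as to obtain an $a$-ample line bundle $L$ of degree zero on every $F_p$. By the K\"unneth formula, $c_1(L)=\pi^*\beta$ with $\beta\in H^2(M,\mathbb Q)$. The number $\int_M\beta^m$ is the degree of $L$ on a fibre of $a$, so it is positive. For large $r$, the sheaf $E_r=a_*L^r$ is a vector bundle and the higher direct images vanish. Since $\beta^{m+1}=0$, the Grothendieck--Riemann--Roch formula gives
\begin{equation}\label{grr}
\deg E_r=\int_Z e^{r\pi^*\beta}\,td(H)=\frac{r^m}{2\,m!}\,\deg N_p\int_M\beta^m+O(r^{m-1}).
\end{equation}
By proposition \ref{crit} and lemma \ref{tau} we have $\deg N_p>0$. So $\deg E_r>0$ for large $r$.

On the other hand, restriction to $F_p\cong\Gamma$ defines a morphism $E_r\to L^r|_{F_p}$ for every $p$. Fix $t\in\Gamma$ and let $n$ be the rank of $E_r$. Choose $n$ points of $a^{-1}(t)$ at which evaluation is injective on $H^0(a^{-1}(t),L^r)$, and let $p_1,\dots,p_n$ be their images in $M$. Then
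$$E_r\longrightarrow\bigoplus_{i=1}^nL^r|_{F_{p_i}}$$
is an isomorphism at $t$. The target has degree zero, so $\deg E_r\leq0$. This is a contradiction. q.e.d.

\begin{rema}
Up to a negative factor, the leading coefficient in (\ref{grr}) is the degree of the CM line bundle of $Z\to\Gamma$ (see \cite{FR}). No stability of the fibres of $a$ is assumed here. The sign comes from the sections $F_p$.
\end{rema}

\begin{pro}\label{tori}
If the fibres are complex tori, then $\pi$ is holomorphic.
\end{pro}
\pf Suppose not, and assume that $M$ is simply connected. By lemma \ref{alb}, the Albanese map identifies every fibre with $A=Alb(Z)$. So $Z=M\times A$ as a smooth manifold, and the complex structure at $x$ is the sum of $J_x$ and that of $A$.

The class $\lambda|_A$ is non-zero, independent of $p$, and is the class of a globally generated line bundle. Its null space is therefore tangent to a subtorus $K$, and it descends to a polarisation of $A'=A/K\neq0$. As in proposition \ref{crit}, the maps $\tau_p$ are constant on the cosets of $K$. Hence $K$ acts holomorphically on $Z$. The quotient $M\times A'$ is K\"ahler, as one sees by integrating $\omega^{\dim K+1}$ over the orbits.

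Let $\Gamma\subseteq A'$ be a smooth connected curve. Its genus is positive and $\lambda$ has positive degree on it. The complex submanifold $M\times\Gamma$ then contradicts proposition \ref{genus}. q.e.d.

\medskip
Theorem \ref{second} is the union of corollary \ref{asph} and propositions \ref{genus} and \ref{tori}.

\section{Threefolds}
In this section $Z$ has complex dimension three and $\pi$ is not holomorphic. By remark \ref{mone} and proposition \ref{genus}, the base has dimension four and the fibres are rational curves. We first recover the data which Hitchin \cite{Hit} had at his disposal from the twistor construction.

\begin{lema}\label{ample}
Every $N_p$ is ample. The manifold $Z$ is projective and rationally connected, $M$ is simply connected, and $\chi(\OO_Z)=1$. Every non-zero effective divisor has positive degree on the fibres.
\end{lema}
\pf The bundle $N_p$ is globally generated and has positive degree. If it is not ample, then $N_p=\OO\oplus\OO(j)$ with $j>0$. The real linear map $T_pM\to H^0(\OO)=\mathbb C$ has a kernel, so some $s_v$ with $v\neq0$ is a section of $\OO(j)$. Such a section has a zero, which is impossible.

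Hence $TZ$ is ample on every fibre, and $Z$ has no holomorphic forms of positive degree. So $\chi(\OO_Z)=1$, and $Z$ is projective by Kodaira's theorem. The fibres are very free, so $Z$ is rationally connected and therefore simply connected \cite{Cam91,KMM}. The same then holds for $\pi_1(M)$. Finally, given a point of an effective divisor $D$, the deformations of the fibre through it which keep this point fixed sweep out a dense set. One of them meets $D$ without lying in it. q.e.d.

\medskip
By Smale's theorem on the diffeomorphisms of $S^2$, the map $\pi$ is the sphere bundle of an oriented vector bundle $E\to M$ of rank three. Put $e=c_1(V)$ and $P=p_1(E)[M]$. Let $F\in H^4(Z)$ be the class of a fibre. We identify $H^2(M,\mathbb Q)$ with its pull-back, and write $\beta^2$ for the self-intersection number of a class on $M$. By the Leray--Hirsch theorem,
$$H^*(Z,\mathbb Q)=H^*(M,\mathbb Q)\oplus e\,H^*(M,\mathbb Q),\qquad e^2=PF,\qquad e\cdot F=2.$$
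For $D=xe+\beta$ with $\beta\in H^2(M,\mathbb Q)$ we get
\begin{equation}\label{ring}
D\cdot F=2x,\qquad D^2=(Px^2+\beta^2)F+2x\,e\beta,\qquad D^3=2x(Px^2+3\beta^2).
\end{equation}
If $b_2(M)=0$, then $w_2(E)=0$. In that case $P$ is divisible by $4$ and $e$ is divisible by $2$.

\begin{pro}\label{todd}
The intersection form of $M$ is negative definite, $N_p\cong\OO(1)\oplus\OO(1)$, $c_1(Z)=2e$, and $P=4-b_2(M)>0$.
\end{pro}
\pf The bundle $N_p$ is trivial as a real bundle, so its degree is even, say $2j$ with $j\geq1$. Write $\lambda=je+\beta_0$. Since $H\cong\pi^*TM$, we have $c_2(H)=\chi(M)F$, and $\lambda^2=p_1(H)+2c_2(H)$ gives
$$\lambda^2=(4+5b_+-b_-)F,$$
where $b_\pm=b_\pm(M)$. By (\ref{ring}), it follows that $\beta_0=0$ and $j^2P=4+5b_+-b_-$. Hence
$$c_1(Z)=(1+j)e,\qquad c_2(Z)=(jP+\chi(M))F.$$
The Riemann--Roch formula $c_1c_2=24\chi(\OO_Z)=24$ becomes
$$12=2j+6+\frac4j+(1+j)\Bigl[\Bigl(1+\frac5j\Bigr)b_++\Bigl(1-\frac1j\Bigr)b_-\Bigr].$$
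Now $2j+6+4/j\geq12$ for every positive integer $j$, with equality only for $j=1,2$. So $b_+=0$ and $j\leq2$. If $j=2$, then also $b_-=0$ and $P=1$, which is not divisible by $4$. Hence $j=1$. The ample bundle $N_p$ has degree two, so it is $\OO(1)\oplus\OO(1)$. Finally, (\ref{ring}) applied to an ample class shows that $P>0$. q.e.d.

\medskip
The group $Pic(Z)=H^2(Z,\mathbb Z)$ is torsion-free. So $-K_Z=2L$, where $L$ is the line bundle of class $e$.

\begin{teo}\label{threefold}
Either $Z=\CP^3$ and the fibres are lines, or $Z=\FF$ and the fibres have bidegree $(1,1)$.
\end{teo}
\pf First note that a non-zero nef class $D=xe+\beta$ has $x>0$. Indeed $x\geq0$, and if $x=0$ then $D^2=\beta^2F$ is negative on ample classes.

Since $K_Z\cdot F<0$, there is an extremal contraction $\varphi:Z\to Y$. No curve has $-K_Z$-degree one. Mori's classification \cite{Mori} then leaves four cases:\\
(a) $\varphi$ is the blow-up of a smooth point;\\
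(b) $Y$ is a curve;\\
(c) $Y$ is a point and $b_2(Z)=1$;\\
(d) $\varphi$ is a $\CP^1$-bundle over a smooth surface.

In case (a), the exceptional divisor $D=xe+\beta$ satisfies $L^2D=1$, $LD^2=-1$ and $D^3=1$. The first relation reads $2Px=1$. As $2x$ is an integer, $P=1$ and $x=1/2$. The second reads $2(Px^2+\beta^2)=-1$, so $\beta^2=-3/4$. Then (\ref{ring}) gives $D^3=-2$, a contradiction.

In case (b), a fibre $D$ of $\varphi$ is nef and has $D^2=0$. Since $x>0$, (\ref{ring}) gives $\beta=0$ and then $P=0$, a contradiction.

In case (c) we have $b_2(M)=0$, so $-K_Z=2L$ is divisible by $4$. By the theorem of Kobayashi and Ochiai \cite{KO}, $Z=\CP^3$. Then $L=\OO(2)$ and the fibres are lines.

Consider case (d). The subspace $\varphi^*Pic(Y)_{\mathbb Q}$ has dimension $b_2(M)\geq1$, and the cubic form (\ref{ring}) vanishes on it. The linear form $x$ does not vanish on it, since it contains a non-zero nef class. So it is totally isotropic for $Px^2+3\beta^2$, which has signature $(1,b_2(M))$. Hence $b_2(M)=1$ and $P=3$. The surface $Y$ is rational with Picard number one, so $Y=\CP^2$.

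Write $Z=\mathbb P(\mathcal E)$ with $\mathcal E=\varphi_*L$. The relations $-K_Z=2L$ and $L^3=6$ give $c_1(\mathcal E)=3$ and $c_2(\mathcal E)=3$. These are the Chern classes of $TY$. Let $h=xe+\beta$ be the pull-back of the class of a line. Then $6x=L^2h=3$, so $h\cdot F=1$ and $(L-2h)\cdot F=0$. By lemma \ref{ample}, the non-trivial bundle $L-2h$ has no sections. This says that $H^0(\mathcal E(-2))=0$, that is, $\mathcal E$ is stable.

We have $\chi(T^*Y\otimes\mathcal E)=\chi(End\,TY)=1$. Moreover $H^2(T^*Y\otimes\mathcal E)=0$ by Serre duality and stability. So there is a non-zero map $TY\to\mathcal E$, and it is an isomorphism by stability. Thus $Z=\FF$. The two hyperplane classes $h$ and $L-h$ both have degree one on $F$. q.e.d.

\medskip
This proves corollary \ref{three}. To identify the base we use divisors of degree one, as is customary for twistor spaces. We call \emph{plane} a projective plane in $\CP^3$, or the preimage of a line under one of the two projections $\FF\to\CP^2$. In the second case a plane is the blow-up of $\CP^2$ at a point.

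\begin{pro}\label{base}
Every plane contains exactly one fibre. The base $M$ is diffeomorphic to $S^4$ if $Z=\CP^3$, and to $\overline{\CP}{}^2$ if $Z=\FF$.
\end{pro}
\pf Let $S$ be a plane. Since $S\cdot F=1$, a fibre not contained in $S$ meets it transversally at one point. If $S$ contained no fibre it would be diffeomorphic to $M$, whereas $b_2(S)=b_2(M)+1$. A fibre contained in $S$ has self-intersection one in $S$. By the Hodge index theorem, two such curves cannot be disjoint. So $S$ contains exactly one fibre $F_p$, and $\pi:S\setminus F_p\to M\setminus\{p\}$ is a diffeomorphism.

Let $\nu\subset N_p$ be the normal bundle of $F_p$ in $S$. Both $\nu$ and $N_p/\nu$ have degree one. For $v\neq0$ the section $s_v$ has no zero, so it is not a section of $\nu$. Its image in $N_p/\nu$ thus has exactly one zero, which is simple. This means that $d\pi$ is a diffeomorphism from the complement of the zero section in $\nu$ onto $T_pM\setminus\{0\}$.

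It follows that $\pi|_S$ lifts to a diffeomorphism between the real oriented blow-ups of $S$ along $F_p$ and of $M$ at $p$. So $M$ is obtained from $S$ by removing a tubular neighbourhood of $F_p$ and attaching a ball. The curve $F_p$ has self-intersection one, so it is a line of $\CP^2$, which misses the blown-up point when there is one. The complement of its tubular neighbourhood is a ball, or a ball blown up at a point. Every diffeomorphism of $S^3$ extends to the ball \cite{Cerf}, and the result follows. q.e.d.

\section{The intermediate threefold}
We now assume that $m=2$, that $k\geq2$ and that $\pi$ is not holomorphic. The aim of this section is to construct $T$ and $\rho$.

The class $\lambda^2=p_1(H)+2c_2(H)$ is pulled back from $M$, so it vanishes on the fibres. Integrating against $\omega^{k-2}$ shows that $\tau_p$ has rank at most one. As $\tau_p$ is not constant, its Stein factorisation gives a map with connected fibres
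$$f_p:F_p\to\Gamma_p$$
onto a smooth curve. Moreover $\det N_p=f_p^*A_p$ for an ample line bundle $A_p$ on $\Gamma_p$.

\begin{lema}\label{const}
The genus of $\Gamma_p$ and the degree of $A_p$ do not depend on $p$.
\end{lema}
\pf Let $G_p$ be a regular fibre of $f_p$, so that $\lambda|_{F_p}=(\deg A_p)[G_p]$. Let $u$ be a holomorphic $1$-form on $F_p$ with $[u]\cup\lambda=0$. Then $\int_{G_p}u\wedge\bar u\wedge\omega^{k-2}=0$, so $u$ vanishes on all regular fibres and is pulled back from $\Gamma_p$. The converse is clear. The kernel of the cup product with $\lambda$ on $H^1(F_p,\mathbb C)$ is a Hodge substructure, so its dimension is twice the genus of $\Gamma_p$. This dimension does not depend on $p$.

Trivialise $TM$ near $p$, so that the maps $\tau_q$ take values in a fixed Grassmannian. Choose a ratio $\phi$ of Pl\"ucker coordinates, and choose $G_p$ such that $\phi\circ\tau_p$ is a holomorphic submersion along $G_p$. Then $G_p$ is a compact component of a regular level set of $\phi\circ\tau_p$. For $q$ near $p$ it deforms to a compact component of a regular level set of $\phi\circ\tau_q$, and this component is a regular fibre of $f_q$. Hence the volume of $G_p$ is locally constant in $p$. So is
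$$\deg A_p=\int_{F_p}\lambda\,\omega^{k-1}\Big/\int_{G_p}\omega^{k-1}.$$
q.e.d.

\medskip
Fix $r$ such that $r\deg A_p$ exceeds twice the genus of $\Gamma_p$. The spaces
$$H^0(F_p,(\det N_p)^r)=H^0(\Gamma_p,A_p^r)$$
have constant dimension. By a theorem of Kodaira and Spencer \cite{KS}, they form a smooth vector bundle on $M$. Evaluation defines a smooth map $\rho$ from $Z$ to the associated projective bundle. On $F_p$ it is $f_p$ followed by an embedding of $\Gamma_p$. We set $T=\rho(Z)$.

\begin{pro}\label{inter}
The set $T$ is a compact K\"ahler threefold, and $\rho:Z\to T$ is holomorphic with connected fibres of pure dimension $k-1$. The projection $\pi_T:T\to M$ is a non-holomorphic complex fibration.
\end{pro}
\pf We first construct smooth charts. Trivialise the projective bundle over a neighbourhood $U$ of $p$, and fix a point of $\Gamma_p$. Choose affine coordinates $(t,w)$ centred at this point, and a small polydisc $D\times D'$ in which $\Gamma_p$ is a graph over the disc $D$ and stays away from $\overline D\times\partial D'$. Let $O=\rho^{-1}(U\times D\times D')$. We write $t$ also for the function $t\circ\rho$ on $O$. Choose a thin annulus $\mathcal A\subset D$, centred at the origin, whose closure consists of regular values of $f_p$.

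After shrinking $U$, the map $(\pi,t):O\to U\times D$ is proper, and over $U\times\mathcal A$ it is a submersion with connected fibres. For $q\in U$, the finite map $\Gamma_q\cap(D\times D')\to D$ therefore has degree one, and is an isomorphism.

Let $\psi$ be a smooth function on $O$ which is holomorphic along the fibres of $\pi$. Since the fibres of $f_q$ are compact and connected, $\psi=\psi_0(q,t)$ with $\psi_0$ holomorphic in $t$. The function $\psi_0$ is smooth on $U\times\mathcal A$. By Cauchy's formula it is smooth on $U\times D_0$, where $D_0$ is the disc enclosed by $\mathcal A$. We express this by saying that $\psi$ \emph{descends}. In particular the coordinates $w$ descend. So $T$ is a smooth submanifold with local coordinates $(q,t)$, and $\pi_T$ is a submersion.

We next define the complex structure. With $U$ and $D$ small, there are complex $1$-forms $\xi^1,\xi^2$ on $U$ such that the $(1,0)$-forms of $J_x$, for $x\in O$, are spanned by
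$$\theta^i=\xi^i+\sum_j\mu^i_j\,\bar\xi^j,\qquad i=1,2.$$
By lemma \ref{tau} the functions $\mu^i_j$ are holomorphic along the fibres, so they descend. Since $t$ is holomorphic along the fibres, there are unique smooth functions $b_1,b_2$ on $O$ for which
$$\theta^0=dt+\sum_jb_j\,\bar\xi^j$$
has type $(1,0)$. The form $d\theta^0$ has no $(0,2)$-part. Evaluating it on a vertical $(0,1)$-vector $\bar v$ and an arbitrary $(0,1)$-vector $\bar X$ gives
$$\sum_j db_j(\bar v)\,\bar\xi^j(\bar X)=0.$$
The forms $\bar\xi^j$ are independent on $T^{0,1}Z$. So the $b_j$ are holomorphic along the fibres, and descend too.

The forms $\theta^0,\theta^1,\theta^2$ thus define a smooth almost complex structure on the chart of $T$, for which $\rho$ is pseudo-holomorphic. At a regular value of $\rho$ this structure is determined by that of $Z$, and its Nijenhuis tensor vanishes. Regular values are dense. Hence the local structures agree, and define a complex structure on $T$.

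The fibres of $\rho$ are those of the maps $f_p$, so they are connected and of pure dimension $k-1$. By Varouchas \cite{Var}, a complex manifold which is the image of a K\"ahler manifold under a proper holomorphic map with equidimensional fibres is K\"ahler. Finally, the fibres $\Gamma_p$ of $\pi_T$ are complex curves, and along them the induced complex structure on $T_pM$ is not constant. q.e.d.

\medskip
Section 5 now applies to $T$. This proves theorem \ref{main}, except for the statement about critical values.

\section{Critical values}
Let $\pi_T:T\to M$ be one of the fibrations of theorem \ref{threefold}. We will show that no surface in $T$ is transverse to it. The idea is to move the fibration by automorphisms of $T$, as one moves a non-characteristic hypersurface in the global form of Holmgren's theorem \cite{John}.

Let $\mathcal L$ be the four-dimensional manifold of lines in $\CP^3$, or of smooth curves of bidegree $(1,1)$ in $\FF$. In the second case its points correspond to pairs formed by a point and a line of $\CP^2$ which are not incident. The group $G=PGL_4(\mathbb C)$, respectively $PGL_3(\mathbb C)$, acts transitively on $\mathcal L$.

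For $C\in\mathcal L$ with normal bundle $N$, we have $T_C\mathcal L=H^0(C,N)$. We call a covector \emph{null} if it has the form $s\mapsto\xi(s(x))$, with $x\in C$ and $\xi\in N_x^*$. The null covectors form a closed set. The fibration gives a smooth map $M\to\mathcal L$ with differential $v\mapsto s_v$. Since $v\mapsto s_v(x)$ maps $T_pM$ onto $N_x$, we have:
\begin{equation}\label{nonchar}
\mbox{the real part of a non-zero null covector does not vanish on }T_pM.
\end{equation}

\begin{lema}\label{holm}
Let $\mathcal N\subset\mathcal L$ be a non-empty closed analytic hypersurface whose conormal line at a general point is null. Then some fibre of $\pi_T$ belongs to $\mathcal N$.
\end{lema}
\pf The map $\Phi:G\times M\to\mathcal L$, $\Phi(g,p)=g\,\pi_T^{-1}(p)$, is a surjective submersion. Let $K\subseteq G$ be the projection of $\Phi^{-1}(\mathcal N)$. It is closed and non-empty, and we must show that it contains the identity.

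If not, $K\neq G$. So some open coordinate ball is disjoint from $K$ and has a point $g_0\in K$ on its boundary. There is then a smooth function $\psi$ near $g_0$ with $\psi(g_0)=0$, $d\psi(g_0)\neq0$ and $\psi\geq0$ on $K$. Translating the fibration by $g_0$, we may assume that $g_0=1$. Choose $p$ with $C=\Phi(1,p)\in\mathcal N$. Let $\mathcal C$ be the tangent cone of $\mathcal N$ at $C$, a complex cone of dimension three.

We view $\psi$ as a function on $G\times M$. Its differential at $(1,p)$ is non-negative on $d\Phi^{-1}(\mathcal C)$. Since $\mathcal C=-\mathcal C$, it vanishes there. In particular it vanishes on $\ker d\Phi$, so $d\psi=(\mathrm{Re}\,\eta)\circ d\Phi$ for a non-zero complex covector $\eta$ at $C$. The real part of $\eta$ vanishes on $\mathcal C$ and on $T_pM$. Hence $\mathcal C$ is, as a set, the hyperplane $\ker\eta$.

Take coordinates $(z,w)$ centred at $C$, with $dw=\eta$ at $C$. Near $C$, the hypersurface $\mathcal N$ is a branched covering of $z$-space whose sheets satisfy $w=o(|z|)$. Choose $z_0$ outside the tangent cone of the discriminant. For some $c>0$ and all small $\varepsilon>0$, the sheets are holomorphic functions on the ball of centre $\varepsilon z_0$ and radius $c\varepsilon$. By Cauchy's estimates, their differentials at $\varepsilon z_0$ tend to zero with $\varepsilon$. So $\eta$ is a limit of conormals to $\mathcal N$, and is therefore null. This contradicts (\ref{nonchar}). q.e.d.

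\begin{pro}\label{tang}
Let $\Delta\subset T$ be an irreducible surface. Then, at some point $x\in\Delta$, a limit of tangent planes of $\Delta$ at smooth points contains the tangent line to the fibre of $\pi_T$.
\end{pro}
\pf Consider the pairs $(x,C)$, with $C\in\mathcal L$ and $x\in C$ a smooth point of $\Delta$, such that $T_xC\subset T_x\Delta$. Over a general $x$ they form a one-parameter family. This is clear for $\CP^3$. In $\FF$, the curves of $\mathcal L$ through $x$ realise once each the directions transverse to the contact plane, and $\Delta$ is not an integral surface of the contact distribution.

Let $I\subset T\times\mathcal L$ be the closure of the resulting three-dimensional family, and let $\mathcal N$ be its projection to $\mathcal L$. If $(x,C)\in I$, then $T_xC$ lies in a limit of tangent planes of $\Delta$.

Suppose that $\dim\mathcal N=3$. At a general point $(x,C)\in I$, every $s\in T_C\mathcal N$ satisfies $s(x)\in T_x\Delta/T_xC$. So the conormal of $\mathcal N$ is null. By lemma \ref{holm}, $\mathcal N$ contains a fibre, as required.

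Otherwise $\dim\mathcal N=2$, and the curves of $\mathcal N$ lie in $\Delta$. On a resolution of $\Delta$, the normal bundle of a general such curve has two independent sections and a non-zero map to $\OO(1)\oplus\OO(1)$. The curve therefore has self-intersection one. Its linear system maps the resolution birationally onto $\CP^2$, and sends the curves of $\mathcal N$ to lines. The maps from $\Delta$ to projective space have degree one on these curves, so they are given by linear forms on $\CP^2$.

If $T=\CP^3$, it follows that $\Delta$ is a plane. If $T=\FF$, then $\Delta$ is parametrised by $u\mapsto(Au,Bu)$, where $A$ and $B$ are $3\times3$ matrices. The incidence relation says that $B^tA$ is skew-symmetric. So $A$ or $B$ is singular, and $\Delta$ is again a plane. In both cases $\Delta$ contains a fibre, by proposition \ref{base}. q.e.d.

\medskip
We can now finish the proof of theorem \ref{main}. Suppose that the analytic set of critical values of $\rho$ contains an irreducible surface $\Delta$. Apply Sard's theorem to a component of the critical set which maps onto $\Delta$. It shows that over a general $x\in\Delta$ there is a critical point $z$ with $d\rho(T_zZ)=T_x\Delta$. By proposition \ref{tang} and the compactness of $Z$, there is then a point $z$ such that $d\rho(T_zZ)$ lies in a complex plane containing the kernel of $d\pi_T$. At this point $d\pi=d\pi_T\circ d\rho$ has real rank at most two. This is impossible, since $\pi$ is a submersion, and the theorem is proved.

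We end with a consequence for the total space.

\begin{coro}
Every complex fibration over a four-manifold of a projective manifold of non-negative Kodaira dimension is holomorphic.
\end{coro}
\pf Suppose not, and let $\rho:Z\to T$ be as in theorem \ref{main}. A general $C\in\mathcal L$ misses the critical values of $\rho$. So $X=\rho^{-1}(C)\to C$ is a smooth family over $\CP^1$. By adjunction, $K_X=K_Z|_X\otimes\rho^*\OO_C(2)$, and hence $X$ has non-negative Kodaira dimension. By Viehweg and Zuo \cite{VZ}, a morphism from such a projective manifold onto $\CP^1$ has at least three singular fibres. This is a contradiction. q.e.d.

\end{document}
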